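\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}

\title{A Short Proof of the Coarea Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\begin{abstract}
We give a short proof of the coarea (Eilenberg) inequality for Lipschitz maps between arbitrary metric spaces. It rests on two direct ways of turning a weighted covering into an ordinary one. A greedy choice shows that the integrand vanishes outside a set of $\sigma$-finite measure, and a random choice then gives the inequality with no loss in the constant. The proof uses neither Davies' increasing sets lemma, nor Nazarov's covering theorem, nor a density theorem for Hausdorff measures.
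\end{abstract}

\maketitle

\section{Introduction}

This note contains a short and complete proof of the \emph{coarea inequality} in its general form \cite[Theorem~1.1]{EH}.

\begin{theorem}
\label{main}
Let $f:X\to Y$ be a Lipschitz map between metric spaces. For every set $E\subset X$ and all real numbers $0\leq t\leq s<\infty$,
\begin{equation}
\label{coarea}
\int_Y^*\HH^{s-t}(f^{-1}(y)\cap E)\,d\HH^t(y)
\leq(\Lip f)^t\,\frac{\omega_{s-t}\omega_t}{\omega_s}\,\HH^s(E).
\end{equation}
If, in addition, closed bounded subsets of $X$ are compact and $E$ is $\HH^s$-measurable with $\HH^s(E)<\infty$, then the integrand is $\HH^t$-measurable, so the upper integral is an ordinary one.
\end{theorem}

The inequality goes back to Eilenberg \cite{eilenberg}, who treated distance functions, and to Eilenberg and Harrold \cite{harrold}, who treated real-valued Lipschitz functions. Federer \cite[2.10.24--25]{federer} proved it when closed bounded subsets of $Y$ are compact, and also when the integrand vanishes outside a set of $\sigma$-finite $\HH^t$ measure. The increasing sets lemma of Davies \cite{davies} removed these restrictions; see Reichel \cite{reichel} for the details. Esmayli and Haj{\l}asz \cite{EH} gave the first elementary proof, replacing Davies' theorem by an argument of Nazarov \cite{nazarov}. Theirs is the closest earlier work, and the simplest earlier proof known to us. The recent exposition \cite[Section~8]{EGH} proves the case of a $\sigma$-finite target and refers to \cite{EH} for the general one.

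Our starting point is the classical one. A covering $\{A_i\}$ of $E$ induces a covering of every fiber, so the Hausdorff content of the fiber over $y$ is bounded by a weighted sum of the numbers $\chi_{f(A_i)}(y)$. Such a sum cannot be integrated term by term, because $\HH^t(F)$ may be much larger than $\zeta^t(F)=\omega_t2^{-t}(\diam F)^t$, and even infinite. The whole difficulty lies in the following version of Fatou's lemma, which says that in the limit one may nevertheless use $\zeta^t(F)$ in place of $\HH^t(F)$.

\begin{theorem}
\label{fatou}
Let $Y$ be a metric space, let $t,M\in[0,\infty)$, and let $\delta_n\to0^+$. For $n,i\in\mathbb N$ let $a_{ni}\in[0,\infty)$, and let $F_{ni}\subset Y$ be closed sets with $\diam F_{ni}\leq\delta_n$. If
$$
g_n=\sum_i a_{ni}\chi_{F_{ni}}
\qquad\text{and}\qquad
\sum_i a_{ni}\zeta^t(F_{ni})\leq M
\quad\text{for every $n$,}
$$
then
$$
\int_Y\liminf_{n\to\infty}g_n\,d\HH^t\leq M.
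$$
\end{theorem}

This is a form of the Federer--Davies comparison of upper and weighted integrals (Remark~\ref{weighted}). As in \cite{federer,EH}, the proof has two parts. We replace the argument for each of them.

The first part shows that the integrand vanishes outside a set of $\sigma$-finite measure. In \cite[Section~4]{EH} this rests on a covering theorem for finitely many balls, proved by an induction in which a linear functional is minimized and the minimizer is perturbed. A further decomposition into blocks handles infinite families. Here one explicit recursion treats infinite families directly (Lemma~\ref{greedy}).

The second part recovers the exact constant. In \cite[Sections~2 and~6]{EH} this uses an upper density theorem for $\HH^t$, which in turn needs outer regularity and a Vitali theorem for fine coverings. Here it is the computation of one expected value (Lemma~\ref{random}). Since all functions in Theorem~\ref{fatou} are Borel, no convergence theorem for upper integrals is needed either.

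Both devices are borrowed from other covering problems. The recursion is the primal--dual procedure of Bar-Yehuda and Even \cite{BE}. Selecting disjoint tight balls and enlarging them was used, in finite metric spaces, by Charikar and Panigrahy \cite{CP}. To make this work for infinite families, we put the masses on finite sets of indices instead of on points. Choosing sets at random and covering the remainder separately is the alteration method, see Rogers \cite{rogers} and \cite{AS}, and turning fractional weights into probabilities is the randomized rounding of Raghavan and Thompson \cite{RT}. We know of no earlier use of these devices for the coarea inequality. The deduction of Theorem~\ref{main} from Theorem~\ref{fatou}, including measurability, follows \cite{federer,EH}.

Section~\ref{prelim} recalls textbook material. The two lemmas are in Section~\ref{lemmas}, and Section~\ref{proof} combines them to prove Theorem~\ref{fatou}. In Section~\ref{general} we deduce the generalized coarea inequality of \cite{EH}, and then Theorem~\ref{main}.

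\subsection{Notation}
We write $\chi_A$ for the characteristic function of $A$ and $\Lip f$ for the Lipschitz constant of $f$. For $t\geq0$ and a nonempty bounded set $A$ let
$$
\zeta^t(A)=\frac{\omega_t}{2^t}(\diam A)^t,
\qquad
\omega_t=\frac{\pi^{t/2}}{\Gamma(1+t/2)},
$$
and let $\zeta^t(\varnothing)=0$. We use the conventions $0^0=1$, $0\cdot\infty=0$ and $e^{-\infty}=0$. For $0<\delta<\infty$, a \emph{$\delta$-covering} is a countable covering by sets of diameter at most $\delta$.

\section{Preliminaries}
\label{prelim}

\subsection{Upper integral}
For an arbitrary $h:Y\to[0,\infty]$, the number $\int^*h\,d\mu$ is the infimum of $\int g\,d\mu$ over measurable functions $g$ with $g\geq h$ almost everywhere. If it is zero, then $h=0$ almost everywhere, by Fatou's lemma applied to a minimizing sequence.

\subsection{Covering lemma}
We need the usual $5r$-covering lemma for sets (cf.\ \cite[2.8.4]{federer}). For a nonempty bounded set $F$ put $\widehat F=\{y:\dist(y,F)\leq2\diam F\}$, so that $\diam\widehat F\leq5\diam F$.

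\begin{lemma}
\label{vitali}
Let $F_i$, $i\in T$, be nonempty subsets of a metric space with $\diam F_i\leq\delta$. There is $J\subset T$ such that the sets $F_j$, $j\in J$, are pairwise disjoint and $\bigcup_{i\in T}F_i\subset\bigcup_{j\in J}\widehat F_j$.
\end{lemma}

\begin{proof}
Go through the classes $\{i:2^{-m}\delta<\diam F_i\leq2^{1-m}\delta\}$, $m=1,2,\ldots$, and finally the class $\{i:\diam F_i=0\}$. From each class add to $J$ a maximal set of indices that keeps all the chosen sets pairwise disjoint. Every $F_i$ then meets a chosen $F_j$ from the same or an earlier class. Hence $\diam F_i\leq2\diam F_j$ and $F_i\subset\widehat F_j$.
\end{proof}

\subsection{Hausdorff measures}
\label{hausdorff}
The content $\HH^t_\delta(A)$ is the infimum of $\sum_i\zeta^t(A_i)$ over the $\delta$-coverings $\{A_i\}$ of $A$, where $\inf\varnothing=\infty$. It is an outer measure, and it increases to $\HH^t(A)$ as $\delta\to0^+$. Borel sets are $\HH^t$-measurable. Nothing more is needed for \eqref{coarea}.

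The measurability assertion uses two further standard facts.
\begin{itemize}
\item[(a)] The content $\mathscr H^t_\delta$ defined by \emph{open} $\delta$-coverings also increases to $\HH^t$ as $\delta\to0^+$.
\item[(b)] An $\HH^s$-measurable set $E$ of finite measure is the union of a null set and countably many closed sets.
\end{itemize}
For (a), replace the covering sets by slightly larger open neighborhoods. By (a), each set of finite measure lies in a Borel set of the same measure. Choose such Borel sets $B\supset E$ and $N\supset B\setminus E$. Then $B\setminus N$ is a Borel subset of $E$ of full measure. Now (b) follows because every finite Borel measure on a metric space, in particular the restriction of $\HH^s$ to $B$, is inner regular with respect to closed sets \cite[2.2.2]{federer}.

\section{Weighted covering lemmas}
\label{lemmas}

In this section $Y$ is a metric space, $0\leq t<\infty$, $0<\delta<\infty$, and
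$$
g=\sum_{i=1}^\infty a_i\chi_{F_i},
$$
where $a_i\in[0,\infty)$ and the sets $F_i\subset Y$ are closed, with $\diam F_i\leq\delta$.

\begin{lemma}[Greedy covering]
\label{greedy}
For every $c>0$,
$$
\HH^t_{5\delta}(\{g>c\})\leq\frac{5^t}{c}\sum_i a_i\zeta^t(F_i).
$$
\end{lemma}

\begin{proof}
There are at most countably many finite sets $I\subset\mathbb N$ such that
$$
\sum_{i\in I}a_i>c
\qquad\text{and}\qquad
\bigcap_{i\in I}F_i\neq\varnothing.
$$
List them as $I_1,I_2,\ldots$ and give them masses $m_1,m_2,\ldots\geq0$ in turn, each as large as the constraints
\begin{equation}
\label{packing}
\sum_{k:\,i\in I_k}m_k\leq\zeta^t(F_i),\qquad i\in\mathbb N,
\end{equation}
allow. Explicitly,
$$
m_k=\min_{i\in I_k}\Big(\zeta^t(F_i)-\sum_{l<k:\,i\in I_l}m_l\Big).
$$
Call $i\in\bigcup_kI_k$ \emph{tight} if equality holds in \eqref{packing}. Each $I_k$ contains a tight index, namely one at which the above minimum is attained.

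If $g(y)>c$, then some finite partial sum of $\sum_{i:\,y\in F_i}a_i$ exceeds $c$, so $y\in\bigcap_{i\in I_k}F_i$ for some $k$. Thus the sets with tight indices cover $\{g>c\}$. By Lemma~\ref{vitali} there is a set $J$ of tight indices such that the $F_j$, $j\in J$, are pairwise disjoint and
$$
\HH^t_{5\delta}(\{g>c\})\leq\sum_{j\in J}\zeta^t(\widehat F_j)\leq5^t\sum_{j\in J}\zeta^t(F_j).
$$
The sets indexed by $I_k$ have a common point, so $I_k$ contains at most one element of $J$. Therefore
$$
\sum_{j\in J}\zeta^t(F_j)
=\sum_{j\in J}\ \sum_{k:\,j\in I_k}m_k
\leq\sum_km_k
\leq\frac1c\sum_km_k\sum_{i\in I_k}a_i
\leq\frac1c\sum_ia_i\zeta^t(F_i),
$$
where in the last step we changed the order of summation and used \eqref{packing}.
\end{proof}

\begin{lemma}[Random covering]
\label{random}
If $Z\subset Y$ is a Borel set with $\HH^t(Z)<\infty$, then
$$
\HH^t_\delta(Z)\leq\sum_ia_i\zeta^t(F_i)+\int_Ze^{-g}\,d\HH^t.
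$$
\end{lemma}

\begin{proof}
Let $\xi_i\in\{0,1\}$ be independent random variables with $\mathbb E\xi_i=1-e^{-a_i}\leq a_i$. The set $Z$ is covered by the sets $F_i$ with $\xi_i=1$ together with the part of $Z$ that they miss. Since $\HH^t_\delta$ is subadditive and $\HH^t_\delta\leq\HH^t$, every outcome satisfies
$$
\HH^t_\delta(Z)\leq\sum_i\xi_i\zeta^t(F_i)+\int_Z\prod_i\big(1-\xi_i\chi_{F_i}(y)\big)\,d\HH^t(y).
$$
The product is jointly measurable in the outcome and in $y$. By independence its expected value is $\prod_{i:\,y\in F_i}e^{-a_i}=e^{-g(y)}$. Taking expected values proves the lemma; Tonelli's theorem applies because $\HH^t(Z)<\infty$.
\end{proof}

\section{Proof of Theorem~\ref{fatou}}
\label{proof}

Let $g=\liminf_ng_n$. The Borel sets
$$
Z_k=\{y\in Y:\ g_n(y)>1/k\text{ for all }n\geq k\}
$$
increase to $\{g>0\}$. Lemma~\ref{greedy} gives $\HH^t_{5\delta_n}(Z_k)\leq5^tkM$ for all $n\geq k$, and hence $\HH^t(Z_k)<\infty$.

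We may therefore apply Lemma~\ref{random} to the set $Z_k$ and the function $\eps g_n$, where $\eps>0$. After rearranging, we obtain
$$
\int_{Z_k}(1-e^{-\eps g_n})\,d\HH^t\leq\eps M+\HH^t(Z_k)-\HH^t_{\delta_n}(Z_k).
$$
As $n\to\infty$, the right-hand side tends to $\eps M$. The function $u\mapsto1-e^{-\eps u}$ is continuous and increasing on $[0,\infty]$, so Fatou's lemma yields
$$
\int_{Z_k}\frac{1-e^{-\eps g}}{\eps}\,d\HH^t\leq M.
$$
As $\eps\to0^+$, the integrand tends to $g$, also at points where $g=\infty$. By Fatou's lemma again, $\int_{Z_k}g\,d\HH^t\leq M$. Monotone convergence as $k\to\infty$ completes the proof.
\qed

\begin{remark}
\label{weighted}
The weighted integral $\int_Y^\bullet h\,d\HH^t$ of $h:Y\to[0,\infty]$ is the limit, as $\delta\to0^+$, of the infimum of $\sum_ia_i\zeta^t(F_i)$ over all sums $\sum_ia_i\chi_{F_i}\geq h$ with $a_i\in[0,\infty]$ and $\diam F_i\leq\delta$. One may take the sets closed, and replace a set of infinite weight by infinitely many copies of weight $1$. Theorem~\ref{fatou} thus gives
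$$
\int_Y^*h\,d\HH^t\leq\int_Y^\bullet h\,d\HH^t.
$$
This is the inequality whose general validity was left open in \cite[2.10.24]{federer} and was established through \cite{davies} and again in \cite{EH}. It is not used below.
\end{remark}

\section{Generalized coarea inequality}
\label{general}

For a uniformly continuous map $f:X\to Y$ and a set $E\subset X$ define, following \cite{EH},
$$
\Phi^{t,s-t}(f,E)=\lim_{\delta\to0^+}\ \inf\sum_i\zeta^t(f(A_i))\,\zeta^{s-t}(A_i).
$$
The infimum runs over the $\delta$-coverings $\{A_i\}$ of $E$, and it can only grow as $\delta$ decreases. The following strengthening of \eqref{coarea} is \cite[Theorem~7.1]{EH}.

\begin{theorem}
\label{gen}
Let $X$ and $Y$ be metric spaces and let $f:X\to Y$ be uniformly continuous. For all $E\subset X$ and $0\leq t\leq s<\infty$,
$$
\int_Y^*\HH^{s-t}(f^{-1}(y)\cap E)\,d\HH^t(y)\leq\Phi^{t,s-t}(f,E).
$$
\end{theorem}

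\begin{proof}
We may assume that the right-hand side is finite; let $M$ be any larger real number. Choose $r_n\to0^+$ so that $\diam A\leq r_n$ implies $\diam f(A)\leq1/n$, and choose $r_n$-coverings $\{A_{ni}\}_i$ of $E$ with
$$
\sum_i\zeta^{s-t}(A_{ni})\,\zeta^t(f(A_{ni}))\leq M.
$$
Then $a_{ni}=\zeta^{s-t}(A_{ni})$ and $F_{ni}=\overline{f(A_{ni})}$ satisfy the hypotheses of Theorem~\ref{fatou} with $\delta_n=1/n$. For each $y\in Y$, the sets $A_{ni}$ with $y\in F_{ni}$ cover $f^{-1}(y)\cap E$, so
$$
\HH^{s-t}_{r_n}(f^{-1}(y)\cap E)\leq\sum_ia_{ni}\chi_{F_{ni}}(y)=g_n(y).
$$
Hence $\HH^{s-t}(f^{-1}(y)\cap E)\leq\liminf_ng_n(y)$. By Theorem~\ref{fatou}, this Borel majorant has integral at most $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Every bounded set $A\subset X$ satisfies
$$
\zeta^t(f(A))\,\zeta^{s-t}(A)\leq(\Lip f)^t\,\frac{\omega_{s-t}\omega_t}{\omega_s}\,\zeta^s(A),
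$$
so Theorem~\ref{gen} gives \eqref{coarea} when $\HH^s(E)<\infty$. When $\HH^s(E)=\infty$, there is nothing to prove unless $\Lip f=0$ and $t>0$. In that case the integrand is nonzero at one point at most, and its integral is zero.

Now assume the additional hypotheses on $X$ and $E$. Closed subsets of $X$ are $\sigma$-compact, so by fact~(b) of Section~\ref{hausdorff} we can write $E=N\cup\bigcup_jK_j$, where $\HH^s(N)=0$ and $K_1\subset K_2\subset\cdots$ are compact. By \eqref{coarea} applied to $N$, we have $\HH^{s-t}(f^{-1}(y)\cap N)=0$ for $\HH^t$-almost every $y$. For such $y$, continuity from below and fact~(a) give
$$
\HH^{s-t}(f^{-1}(y)\cap E)=\sup_{j,n}\mathscr H^{s-t}_{1/n}(f^{-1}(y)\cap K_j).
$$
If open sets $U_i$ cover $f^{-1}(y)\cap K_j$, then they cover $f^{-1}(y')\cap K_j$ for every $y'$ outside the compact set $f(K_j\setminus\bigcup_iU_i)$, which does not contain $y$. Thus each function under the supremum is upper semicontinuous on $Y$. The integrand in \eqref{coarea} therefore agrees almost everywhere with a Borel function, and so it is $\HH^t$-measurable.
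\end{proof}

\end{document}
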